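\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Rcr}{R^{\mathrm{cr}}}

\title{A Short Derivation of the Error Exponents\\
of the Linear Reliability Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mariona, Duffy, and M\'edard determined the random coding error and success
exponents of the linear reliability channel (LRC) under hard- and
soft-decision maximum likelihood (ML) decoding, and found soft decisions to be
strictly better. We give a short proof of this result at every noise level and
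code rate, including the large deviation principles for guesswork and the
ordering of the critical rates. The hard-decision formula follows from making
a prescribed term of a polynomial its largest term. The two decoders then
correspond to variational problems which differ only in whether an average is
taken inside or outside the binary entropy function, so Jensen's inequality
separates them. The critical rates are separated by the inequality of
arithmetic and geometric means.
\end{abstract}

\section{Introduction}

A receiver that knows which of its bits are doubtful should decode better than
one that sees only the bits. The linear reliability channel (LRC) of Mariona,
Duffy, and M\'edard \cite{MDM25} is a model in which this gain can be computed
exactly. Its bit reliabilities are equally spaced and are assigned to the
positions of the block in a random order, which is revealed only to the
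soft-decision decoder. The model was designed so that the ORBGRAND algorithm
\cite{DAM22} is a maximum likelihood (ML) decoder. It has since been suggested
as a setting for studying confidence in soft-decision list decoding
\cite{SMD26}.

The main result of \cite{MDM25} consists of explicit error and success
exponents for the two ML decoders, together with their strict ordering. The
proof there, which is the only one we know of, relies on general theorems on
guesswork \cite{Ari96,CD13} and on decoding by guessing \cite{DLM19}, and on
two long calculations. The first \cite[App.~A]{MDM25} treats the hard-decision
noise through the variance and mode of a Poisson binomial distribution,
estimates of neighboring symmetric polynomials, and Laplace's method. The
second \cite[App.~B]{MDM25} orders the critical rates using the dilogarithm,
the Lambert $W$ function, and an inequality verified by repeated
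differentiation.

We replace each calculation by an argument of a few lines, and we also prove
the facts about guesswork and random codes that we need. No result of
\cite{MDM25} is assumed. Apart from calculus, convexity, and the usual entropy
bounds on binomial coefficients, our only tool is the textbook
G\"artner--Ellis theorem. It is used once, after the explicit formulas and
their ordering have been established. The approximation of continuous-noise
channels by the LRC, a separate result of \cite{MDM25} on which the exponents
do not depend, is not considered here.

\section{Overview of Results}

Sections~\ref{sec:model} and~\ref{sec:ml} recall the channel and its decoders.

Section~\ref{sec:ldp} computes the scaled cumulant generating functions (sCGFs)
of the two guesswork processes (Theorem~\ref{thm:scgf}). The hard-decision case
requires the size of the coefficients $a_k$ of a polynomial $\sum_k a_kr^k$. In
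\cite{MDM25}, $r$ is fixed first, and one must then locate the largest term and
compare it with the $k$th. We fix $k$ first and choose $r$ so that the $k$th
term \emph{is} the largest, which leaves nothing to locate or compare
(Lemma~\ref{lm:coeff}). We then write both sCGFs as maxima over the same set of
functions (Lemma~\ref{lm:var}). This orders the R\'enyi entropy rates and the
capacities (Corollary~\ref{cor:order}). The large deviation principles (LDPs)
follow (Theorem~\ref{thm:ldp}).

Section~\ref{sec:error} completes the proof of the main result. It gives the
error and success exponents (Theorem~\ref{thm:exp}) and shows that soft
decisions strictly improve both (Proposition~\ref{pr:win}). The ordering of the
critical rates is no longer needed for this comparison, but it now has a short
proof as well (Proposition~\ref{pr:crit}).

\section{The Channel Model}\label{sec:model}

We measure rates, entropies, and exponents in nats; division by $\ln2$ converts
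them to bits. The binary entropy function is $h$. For a function $f$ of
$\xi\in[0,1]$, we write $\av{f}=\int_0^1f(\xi)\,d\xi$. For $r,\gamma>0$, let
\[
 J(r;\gamma)=\av{\ln(1+r\e^{-\gamma\xi})},\qquad
 u_{r,\gamma}(\xi)=\frac{r\e^{-\gamma\xi}}{1+r\e^{-\gamma\xi}}.
\]
The R\'enyi entropy rate of order $\theta\in(0,1)\cup(1,\infty)$ of random
words $W^n\in\{0,1\}^n$ with probability mass functions (PMFs) $p_{W^n}$ is
\[
 H_\theta(W)=\lim_{n\to\infty}\frac{1}{n(1-\theta)}
 \ln\sum_w p_{W^n}(w)^\theta .
\]
Its limits as $\theta\to1$ and $\theta\to\infty$ are the Shannon entropy rate
$H_1(W)$ and the min-entropy rate $H_{\min}(W)$.

Fix $\beta>0$, and put $z=\e^{-\beta/n}$. For each block of $n$ bits, the LRC
draws a uniformly random permutation $T$ of $\{1,\dots,n\}$. Given $T$, it flips
the bits independently, the $i$th with probability $z^{T(i)}/(1+z^{T(i)})$. The
\emph{soft-decision noise} $N^n$ is the pattern of flips conditioned on $T$;
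after relabeling the positions, we may take $T$ to be the identity. The
\emph{hard-decision noise} $Z^n$ is the unconditioned pattern, i.e., a uniformly
random rearrangement of $N^n$. Define
\[
 E_n(r)=\prod_{i=1}^n(1+rz^i)=\sum_{k=0}^n a_kr^k .
\]
Then $N^n$ has Hamming weight $k$ with probability $a_k/E_n(1)$, and for a word
$w$ of weight $k$,
\begin{equation}\label{eq:pmf}
 p_{N^n}(w)=\frac{z^{\sum_i iw_i}}{E_n(1)},\qquad
 p_{Z^n}(w)=\frac{a_k}{\binom nk E_n(1)} .
\end{equation}
The values of $p_{N^n}$ lie between $(2\e^\beta)^{-n}$ and $1/E_n(1)$, and the
upper bound is attained at the zero word. By averaging, the same is true of
$p_{Z^n}$. Finally, $\ln(1+r\e^{-\beta\xi})$ is $\beta$-Lipschitz in $\xi$
whatever the value of $r$, so its Riemann sums satisfy
\begin{equation}\label{eq:riemann}
 |\ln E_n(r)-nJ(r;\beta)|\le\beta\qquad\text{for all }r>0.
\end{equation}

\section{Maximum Likelihood Decoders}\label{sec:ml}

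From now on, $W$ stands for either $N$ or $Z$. List the $2^n$ words in
non-increasing order of $p_{W^n}$, breaking ties arbitrarily, and let $G(w)$ be
the position of $w$ in the list. Subtracting the words in this order from the
channel output, until a code word appears, is ML decoding \cite{DLM19}. The
random variable $G_W=G(W^n)$ is the \emph{guesswork} of the noise.

The code consists of $M$ independent uniformly random words, where
$2\le M\le2^n$ and $n^{-1}\ln M\to R\in[0,\ln2)$. Decoding fails if another code
word is found before the true noise is guessed. The other $M-1$ code words
correspond to independent uniform positions in the list, so the conditional
probability of success given $G_W$ is
\begin{equation}\label{eq:pi}
 \pi_W=\bigl(1-(G_W-1)2^{-n}\bigr)^{M-1}.
\end{equation}
The \emph{error exponent} and \emph{success exponent} are
\[
 \epsilon_W(R)=-\lim_{n\to\infty}\frac1n\ln\E[1-\pi_W],\qquad
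 s_W(R)=-\lim_{n\to\infty}\frac1n\ln\E[\pi_W].
\]

\section{Large Deviations of Guesswork in the LRC}\label{sec:ldp}

\subsection{Scaled Cumulant Generating Functions}

The sCGF of the process $\{n^{-1}\ln G_W\}$ is
$\Lambda_W(\alpha)=\lim_{n\to\infty}n^{-1}\ln\E[G_W^\alpha]$. When it exists, it
is convex, and it is non-decreasing because $G_W\ge1$.

\begin{theorem}\label{thm:scgf}
Both sCGFs exist on $\R$. For $\alpha\le-1$,
$\Lambda_W(\alpha)=-H_{\min}(W)=-J(1;\beta)$. For $\alpha>-1$,
$\Lambda_W(\alpha)=\alpha H_{1/(1+\alpha)}(W)$, and
\begin{align}
 \Lambda_N(\alpha)&=(1+\alpha)J\Bigl(1;\frac{\beta}{1+\alpha}\Bigr)
 -J(1;\beta),\label{eq:soft}\\
 \Lambda_Z(\alpha)&=\max_{t\in[0,1]}
 \bigl\{\alpha h(t)+J(r_t;\beta)-t\ln r_t\bigr\}-J(1;\beta),\qquad
 r_t=\frac{\e^{\beta t}-1}{1-\e^{\beta(t-1)}},\label{eq:hard}
\end{align}
where the expression in braces is extended to $t=0,1$ by continuity.
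\end{theorem}

The hard-decision formula comes from the function
\[
 g(t)=\inf_{r>0}\{J(r;\beta)-t\ln r\},\qquad t\in[0,1].
\]
It is finite, since $J(r;\beta)\ge\max\{0,\ln r-\beta\}$. As an infimum of
affine functions, it is concave and upper semicontinuous, and hence continuous
on $[0,1]$. The derivative of $J(r;\beta)$ with respect to $\ln r$ is
\[
 \av{u_{r,\beta}}=\frac1\beta\ln\frac{1+r}{1+r\e^{-\beta}},
\]
which increases with $r$ and equals $t\in(0,1)$ exactly at $r=r_t$. Thus, for
$t\in(0,1)$,
\begin{equation}\label{eq:g}
 \av{u_{r_t,\beta}}=t,\qquad g(t)=J(r_t;\beta)-t\ln r_t,\qquad
 g'(t)=-\ln r_t .
\end{equation}

The next lemma is a crude one-variable instance of the capacity bounds for
log-concave polynomials \cite{Gur08,BLP20}. The identity that begins its proof
is the one classically used to derive the $q$-binomial theorem.

\begin{lemma}\label{lm:coeff}
For all $0\le k\le n$, we have $|\ln a_k-ng(k/n)|\le\beta+\ln(n+1)$.
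\end{lemma}

\begin{proof}
Comparing coefficients in $(1+rz)E_n(rz)=(1+rz^{n+1})E_n(r)$ gives
\[
 \frac{a_j}{a_{j-1}}=\frac{z^j-z^{n+1}}{1-z^j},\qquad 1\le j\le n,
\]
which is positive and decreasing in $j$. Given $k$, we can therefore choose
$r>0$ such that $ra_j/a_{j-1}$ is at least $1$ for $j\le k$ and at most $1$ for
$j>k$. For this $r$, the term $a_kr^k$ is the largest of the $n+1$ terms of
$E_n(r)$. For every $r>0$, it is at most $E_n(r)$. Hence
\[
 a_k\le\inf_{r>0}r^{-k}E_n(r)\le(n+1)a_k .
\]
Take logarithms and apply \eqref{eq:riemann}.
\end{proof}

To pass from guesswork to entropy, we use the argument of Ar{\i}kan
\cite{Ari96}; see \cite{PS04} and \cite[Lemma~1]{CD13} for negative moments.

\begin{proof}[Proof of Theorem~\ref{thm:scgf}]
Write $p=p_{W^n}$, and note that $\sum_w1/G(w)=\sum_{m\le2^n}1/m\le n+1$. For
$\alpha\le-1$, this gives $\max p\le\E[G_W^\alpha]\le(n+1)\max p$. Since
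$\max p=1/E_n(1)$, \eqref{eq:riemann} yields $\Lambda_W(\alpha)=-J(1;\beta)$.

For $\alpha>-1$, put $\theta=1/(1+\alpha)$ and $S_W=\sum_wp(w)^\theta$. The PMF
$Q=p^\theta/S_W$ is ordered in the same way as $p$, so $V=GQ$ satisfies
$V\le1$. Also $\E_Q[V^{-1}]\le n+1$. By the monotonicity of power means,
$\E_Q[V^\alpha]$ lies between $1$ and $(n+1)^{-\alpha}$. Therefore
\[
 \ln\E[G_W^\alpha]=\ln\bigl(S_W^{1+\alpha}\,\E_Q[V^\alpha]\bigr)
 =(1+\alpha)\ln S_W+O(\ln n).
\]
By \eqref{eq:pmf},
\[
 S_N=E_n(1)^{-\theta}\prod_{i=1}^n(1+z^{\theta i}),\qquad
 S_Z=E_n(1)^{-\theta}\sum_{k=0}^n
 \biggl[\binom nk^{\alpha}a_k\biggr]^\theta .
\]
Applying \eqref{eq:riemann} with $\beta$ and with $\theta\beta$ gives
\eqref{eq:soft}. The sum in $S_Z$ is within a factor $n+1$ of its largest term.
Lemma~\ref{lm:coeff} and the bounds
$\e^{nh(k/n)}/(n+1)\le\binom nk\le\e^{nh(k/n)}$ thus give
\[
 (1+\alpha)\ln S_Z=n\max_{0\le k\le n}\{\alpha h(k/n)+g(k/n)\}
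 -nJ(1;\beta)+O(\ln n).
\]
Since $h$ and $g$ are continuous, \eqref{eq:hard} follows from \eqref{eq:g}.
By definition, the limit of $n^{-1}(1+\alpha)\ln S_W$ is $\alpha H_\theta(W)$.
A finite convex function on $\R$ is continuous, so letting $\alpha\downarrow-1$
gives $H_{\min}(W)=J(1;\beta)$.
\end{proof}

We will also need the slopes of the sCGFs. Write
$v_\alpha=u_{1,\beta/(1+\alpha)}$.

\begin{lemma}\label{lm:slope}
For $\alpha>-1$, the maximum in \eqref{eq:hard} is attained at a unique point
$t_\alpha$, which lies in $(0,1/2)$ and satisfies
$\ln r_{t_\alpha}=\alpha h'(t_\alpha)$. Moreover,
\[
 \Lambda_N'(\alpha)=\av{h(v_\alpha)},\qquad\Lambda_Z'(\alpha)=h(t_\alpha),
\]
and both slopes are strictly increasing. In particular,
$H_1(W)=\Lambda_W'(0)$.
\end{lemma}

\begin{proof}
With $\gamma=\beta/(1+\alpha)$, differentiating \eqref{eq:soft} gives
$\Lambda_N'(\alpha)=J(1;\gamma)+\gamma\av{\xi v_\alpha}=\av{h(v_\alpha)}$. For
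$\xi>0$, the value $v_\alpha(\xi)$ is below $1/2$ and strictly increases with
$\alpha$.

For the hard-decision case, let $u=u_{r_t,\beta}$. Differentiating $\av u=t$
and using \eqref{eq:g} and $\av{u^2}\ge t^2$,
\[
 g''(t)=-\frac1{\av{u(1-u)}}\le-\frac1{t(1-t)}=h''(t).
\]
Thus $f=\alpha h+g$ is the sum of $(1+\alpha)h$ and a concave function, so
$f''<0$ and $f'(0+)=\infty$. Since $f'(1/2)=-\ln r_{1/2}=-\beta/2$, the
maximizer is the unique zero $t_\alpha\in(0,1/2)$ of
$f'(t)=\alpha h'(t)-\ln r_t$. By the implicit function theorem,
$dt_\alpha/d\alpha=-h'(t_\alpha)/f''(t_\alpha)>0$, and the chain rule gives
$\Lambda_Z'(\alpha)=h(t_\alpha)$.
\end{proof}

\subsection{A Common Variational Form}

Call a continuous function $u:[0,1]\to[0,1]$ a \emph{profile}, and let
\[
 F(u)=\av{h(u)}-\beta\av{\xi u}-J(1;\beta).
\]
Informally, $u(\xi)$ is the frequency of flips among the bits of rank about
$n\xi$, and $\e^{nF(u)}$ is the probability of seeing these frequencies. A
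decoder that knows the ranks has $\e^{n\av{h(u)}}$ such patterns to search,
while one that does not has $\e^{nh(\av u)}$. The following lemma is the exact
version of this picture. It is an analogue of the variational formula for
guessing a memoryless source \cite{AM98}.

\begin{lemma}\label{lm:var}
For $\alpha>-1$,
\[
 \Lambda_N(\alpha)=\max_u\{F(u)+\alpha\av{h(u)}\},\qquad
 \Lambda_Z(\alpha)=\max_u\{F(u)+\alpha h(\av u)\},
\]
and each maximum is attained at a non-constant profile.
\end{lemma}

\begin{proof}
For $q\in[0,1]$ and $b>0$, we have $h(q)+q\ln b\le\ln(1+b)$, with equality at
$q=b/(1+b)$. Taking $q=u(\xi)$ and $b=r\e^{-\gamma\xi}$ and integrating,
\[
 \av{h(u)}-\gamma\av{\xi u}\le J(r;\gamma)-\av u\ln r,
 \qquad\text{with equality at }u=u_{r,\gamma}.
\]
For $r=1$ and $\gamma=\beta/(1+\alpha)$, multiplying by $1+\alpha$ gives the
first formula, with maximizer $v_\alpha$. For $\gamma=\beta$, minimizing over
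$r$ gives $F(u)\le g(\av u)-J(1;\beta)$. By \eqref{eq:g}, equality holds at
$u_{r_t,\beta}$, which has mean $t$. This gives the second formula, with
maximizer $u_{r_t,\beta}$ for $t=t_\alpha$.
\end{proof}

\begin{corollary}\label{cor:order}
We have $\Lambda_N<\Lambda_Z$ on $(0,\infty)$ and $\Lambda_N>\Lambda_Z$ on
$(-1,0)$. Furthermore, $H_\theta(N)<H_\theta(Z)$ for all
$\theta\in(0,\infty)$.
\end{corollary}

\begin{proof}
By Jensen's inequality, $\av{h(u)}<h(\av u)$ for every non-constant profile.
For $\alpha>0$, insert the maximizer for $N$ into the formula for $Z$. For
$\alpha<0$, insert the maximizer for $Z$ into the formula for $N$. Division by
$\alpha$ then orders the entropy rates for $\theta\ne1$. For $\theta=1$,
Lemma~\ref{lm:slope} gives $r_{t_0}=1$, so $t_0=\av{v_0}$ and
$H_1(N)=\av{h(v_0)}<h(t_0)=H_1(Z)$.
\end{proof}

In \cite{MDM25}, this ordering is deduced from strict majorization at each block
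length. That argument alone does not prevent the gap from closing in the limit,
whereas the one above applies to the limits themselves.

\subsection{Rate Functions}

We use the G\"artner--Ellis theorem in the following form
\cite[Thm.~2.3.6]{DZ98}. Let $A_n$ be real random variables for which
$\Lambda(\alpha)=\lim_n n^{-1}\ln\E[\e^{n\alpha A_n}]$ exists, is finite, and is
differentiable on $\R$. Then $\{A_n\}$ satisfies the LDP with rate function
$I(x)=\sup_\alpha\{\alpha x-\Lambda(\alpha)\}$. That is,
$n^{-1}\ln\mathbb P(A_n\in B)$ has lower limit at least $-\inf_BI$ for open $B$,
and upper limit at most $-\inf_BI$ for closed $B$.

\begin{theorem}\label{thm:ldp}
The process $\{n^{-1}\ln G_W\}$ satisfies the LDP on $[0,\ln2]$ with rate
function $I_W(x)=\sup_\alpha\{\alpha x-\Lambda_W(\alpha)\}$. On this interval,
$I_W$ is finite, continuous, and strictly convex. It vanishes exactly at
$H_1(W)$, and $I_W(0)=H_{\min}(W)$. Its slope equals $1$ at the single point
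$x_W^*=\Lambda_W'(1)\in(0,\ln2)$.
\end{theorem}

\begin{proof}
Differentiability of $\Lambda_W$ is in question only at $-1$. For
$-1<\alpha<0$, Corollary~\ref{cor:order} and the bound
$J(1;\gamma)\le\av{\e^{-\gamma\xi}}\le1/\gamma$ give
\[
 0\le\Lambda_Z(\alpha)+J(1;\beta)\le\Lambda_N(\alpha)+J(1;\beta)
 \le(1+\alpha)^2/\beta .
\]
Hence $\Lambda_W'(-1)=0$, and the LDP follows.

The largest value $2^n$ of $G_W$ has probability at least $(2\e^\beta)^{-n}$, so
$0\le\alpha\ln2-\Lambda_W(\alpha)\le\beta+\ln2$ for $\alpha\ge0$. Thus $I_W$ is
finite on $[0,\ln2]$. Being convex and lower semicontinuous, it is continuous
there. The same bound and Lemma~\ref{lm:slope} show that $\Lambda_W'$ is an
increasing bijection from $(-1,\infty)$ to $(0,\ln2)$. Consequently,
\begin{equation}\label{eq:dual}
 I_W(x)=\alpha x-\Lambda_W(\alpha)\quad\text{and}\quad I_W'(x)=\alpha
 \qquad\text{at }x=\Lambda_W'(\alpha),\ \alpha>-1.
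\end{equation}
Together with $I_W(0)=-\inf\Lambda_W=J(1;\beta)$, this gives the remaining
claims.
\end{proof}

\section{Error and Success Exponents}\label{sec:error}

The \emph{capacity} is $C_W=\ln2-H_1(W)$ and the \emph{critical rate} is
$\Rcr_W=\ln2-x_W^*$. By Corollary~\ref{cor:order}, $C_Z<C_N$. The next theorem
is the specialization to the LRC of \cite[Prop.~1]{DLM19}. We prove it directly,
in the forms due to Gallager \cite{Gal65} and Arimoto \cite{Arim73}, because
these make the two decoders easy to compare.

\begin{theorem}\label{thm:exp}
Let $R\in[0,\ln2)$ and $c=\ln2-R$. With $\Lambda_W$ given by
Theorem~\ref{thm:scgf},
\begin{equation}\label{eq:exp}
 \epsilon_W(R)=\max_{0\le\alpha\le1}\{\alpha c-\Lambda_W(\alpha)\},\qquad
 s_W(R)=\max_{-1\le\alpha\le0}\{\alpha c-\Lambda_W(\alpha)\}.
\end{equation}
Equivalently,
\[
 \epsilon_W(R)=\begin{cases}
 c-H_{1/2}(W)&R\le\Rcr_W,\\
 I_W(c)&\Rcr_W\le R\le C_W,\\
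 0&R\ge C_W,
 \end{cases}
 \qquad
 s_W(R)=\begin{cases}
 0&R\le C_W,\\
 I_W(c)&R\ge C_W.
 \end{cases}
\]
\end{theorem}

\begin{proof}
We drop the subscript $W$. Let $\mu=(M-1)2^{-n}=\e^{-nc+o(n)}$ and
$y=\mu(G-1)$, so that $y\le\mu G\le1+y$. By \eqref{eq:pi},
\begin{equation}\label{eq:sandwich}
 1-y\le\pi\le\e^{-y}\le\frac1{1+y}.
\end{equation}
Thus $1-\pi\le\min\{1,\mu G\}\le(\mu G)^\alpha$ for $\alpha\in[0,1]$, and
$\pi\le\min\{1,(\mu G)^{-1}\}\le(\mu G)^\alpha$ for $\alpha\in[-1,0]$. Taking
expectations shows that both probabilities decay at least as fast as
\eqref{eq:exp} claims.

For the converse, let $\alpha$ attain the maximum in question and put
$x=\Lambda'(\alpha)$. Since $\Lambda'(-1)=0<c$, we have $\alpha>-1$ and
$x\in(0,\ln2)$. By \eqref{eq:dual}, the maximum is $I(x)+\alpha(c-x)$. The
derivative of the objective at $\alpha$ is $c-x$. Optimality therefore gives
$\alpha(c-x)=\max\{c-x,0\}$ in the error case, while in the success case it
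gives $\alpha(c-x)=0$ and $x\le c$.

Let $0<\delta<x/3$. By the LDP, the event $x-3\delta<n^{-1}\ln G<x-\delta$ has
probability at least $\e^{-nI(x-2\delta)-o(n)}$. Uniformly on this event,
\eqref{eq:sandwich} gives
\[
 1-\pi\ge\tfrac12\min\{1,y\}\ge\e^{-n\max\{c-x,0\}-3n\delta-o(n)},
\]
and, if $x\le c$, also $\pi\ge1-y\to1$. Taking expectations and letting
$\delta\downarrow0$ proves \eqref{eq:exp}.

Finally, the concave function $\alpha c-\Lambda(\alpha)$ is maximized over an
interval where $\Lambda'(\alpha)=c$, with value $I(c)$, if the interval contains
such a point, and at an endpoint otherwise. Since $\Lambda'(0)=H_1$,
$\Lambda'(1)=x^*$, and $\Lambda(1)=H_{1/2}$, the case formulas follow.
\end{proof}

Soft decisions make errors strictly rarer below capacity, and correct decodings
strictly more common above it.

\begin{proposition}\label{pr:win}
We have $\epsilon_N(R)>\epsilon_Z(R)$ for $0\le R<C_N$, and $s_N(R)<s_Z(R)$ for
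$C_Z<R<\ln2$.
\end{proposition}

\begin{proof}
Let $R<C_N$, so that $\epsilon_N(R)>0$, and let $\alpha$ attain $\epsilon_Z(R)$
in \eqref{eq:exp}. If $\alpha=0$, then $\epsilon_Z(R)=0$. Otherwise,
Corollary~\ref{cor:order} gives
$\epsilon_Z(R)<\alpha c-\Lambda_N(\alpha)\le\epsilon_N(R)$.

Let $R>C_Z$, so that $s_Z(R)>0$, and let $\alpha$ attain $s_N(R)$. As seen above,
$\alpha>-1$. If $\alpha=0$, then $s_N(R)=0$. Otherwise,
$s_N(R)<\alpha c-\Lambda_Z(\alpha)\le s_Z(R)$.
\end{proof}

It remains to order the critical rates. As in \cite[App.~B]{MDM25}, we pass
through the quantity $h(\av{v_1})$. The simplification lies in the proof that
$\av{v_1}\le t_1$, which evaluates neither side.

\begin{proposition}\label{pr:crit}
We have $\Rcr_Z<\Rcr_N$.
\end{proposition}

\begin{proof}
For $a,b>0$ with $ab\ge1$, the bound $a+b\ge2\sqrt{ab}$ gives the well-known
inequality
\[
 \frac1{1+a}+\frac1{1+b}=1-\frac{ab-1}{1+a+b+ab}
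 \ge1-\frac{ab-1}{(1+\sqrt{ab})^2}=\frac2{1+\sqrt{ab}} .
\]
Let $r=r_{t_1}$. Lemma~\ref{lm:slope} gives $r=(1-t_1)/t_1$, i.e.,
$t_1=1/(1+r)$, while \eqref{eq:g} gives $t_1=\av{u_{r,\beta}}$. Adding these
two expressions,
\[
 2t_1=\av{\frac1{1+r}+\frac1{1+\e^{\beta\xi}/r}}
 \ge\av{\frac2{1+\e^{\beta\xi/2}}}=2\av{v_1}.
\]
Since $t_1<1/2$ and $v_1$ is not constant,
\[
 x_N^*=\av{h(v_1)}<h(\av{v_1})\le h(t_1)=x_Z^* .\qedhere
\]
\end{proof}

\section{Conclusion}

We recovered the exponents of the LRC and their strict ordering from one
coefficient bound and two elementary inequalities. The argument also shows where
the gain from soft information comes from. A profile of bit flips is equally
likely for the two decoders, but the search for it is measured by the mean of
its entropy for one and by the entropy of its mean for the other. The gaps in
capacity, error exponent, and success exponent are all consequences of the gap
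between these two quantities.

\end{document}
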